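\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sx}{\mathsf x}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loss}{loss}
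\DeclareMathOperator{\score}{score}

\title{Optimality among All Spectral Methods in Orthogonally Invariant\\ Single- and Multi-Index Models, with Known or Unknown Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a fixed number of directions from nonlinear measurements taken with a bi-orthogonally invariant design. For one direction, Zhang, Ji, Venkataramanan and Mondelli found the overlap of the spectral estimators in a constrained family of preprocessing functions. We determine the outliers and their overlaps for any number of directions and any bounded matrix-valued preprocessing. We then optimize over all spectral methods, meaning eigenvectors, inside or outside the bulk, of arbitrary noncommutative polynomials in the design and in diagonal matrices built from the responses. One explicit estimator dominates them all: its error is asymptotically orthogonal to the output of every such method. This gives the exact spectral threshold and the optimal overlap matrix. For one direction it proves, for real bi-invariant designs, a precise form of a conjecture of Maillard, Krzakala, Lu and Zdeborov\'a. These optimality results allow unbounded spectra and outlying singular values. Finally, the optimal error can be approached with no knowledge of the link function.
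\end{abstract}

\section{Introduction}

Let $X\in\R^{n\times d}$ have rows $x_1,\dots,x_n$, let $B\in\R^{d\times p}$ be unknown, and suppose that we observe $X$ together with
\[
y_i=q(B^\top x_i,\varepsilon_i),\qquad 1\le i\le n,
\]
for a link function $q$ and noise variables $\varepsilon_i$. For $p=1$ this is a generalized linear model, and for $p>1$ it is a multi-index model. We keep $p$ fixed and let $n/d\to\delta$. A unit vector $\wh\beta$ achieves weak recovery if $\|B^\top\wh\beta\|/\sqrt d$ stays away from zero. The usual source of such a vector is an eigenvector of
\begin{equation}\label{eq:D}
D=\sum_{i=1}^n\cT(y_i)\otimes x_ix_i^\top ,
\end{equation}
where the preprocessing function $\cT$ takes values in the symmetric $k\times k$ matrices.

Orthogonally invariant designs model dependence between the samples through an arbitrary spectrum. For them, and for $p=k=1$, Zhang, Ji, Venkataramanan and Mondelli \cite{ZJVM} computed the top two eigenvalues of $D$ and the overlap of its top eigenvector above a criticality condition. They also reached the threshold predicted in \cite{MLKZ}. Their theorem requires $\cT$ to satisfy two moment constraints, and the singular values of $X$ to have a compactly supported law with hard edges and no outliers. Their best preprocessing function depends on the link.

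Maillard, Krzakala, Lu and Zdeborov\'a \cite[Conjecture 2]{MKLZ} predict that a function outside this family gives the best threshold and the best error. They stress that the claimed optimality is among \emph{all} spectral methods that can be built from the data, and not only among matrices of the form \eqref{eq:D}.

\paragraph{Contributions.} The following results hold for every fixed $p$.
\begin{enumerate}
\item We find the positive outliers to the right of the bulk of $D$, with multiplicities and overlaps, for every bounded $\cT$ of any size (Theorem~\ref{thm:spec}). The matrices $\cT(y)$ need not commute, and no hard edge is needed. The local form of the result also covers unbounded $\cT$ and unbounded spectra.
\item We construct an estimator $\wh B_*$ whose overlap matrix is given by a $p\times p$ fixed point equation. It is nontrivial exactly when $\nu\varrho>1$, where $\nu$ is the variance of the spectrum of $XX^\top$ and $\varrho$ depends only on the link (Theorem~\ref{thm:opt}).
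\item We define the class of all spectral methods and show that $B-\wh B_*$ is asymptotically orthogonal to every member of it (Theorem~\ref{thm:all}). So both the threshold and the overlap matrix of $\wh B_*$ are optimal.
\item We approach the same error without knowing the link, and with no parametric assumption on it (Theorem~\ref{thm:blind}). For the spectral stage, this answers a question in \cite[Section 7]{ZJVM}.
\end{enumerate}

\section{Related work}

\paragraph{Spectral methods.} For $p=1$, the phase transition of $D$ and the best choice of $\cT$ are known for Gaussian designs \cite{LL,MM,LAL} and for column-orthogonal Haar designs \cite{DBMM}. For Gaussian multi-index models, the threshold $\delta\varrho=1$ was identified in \cite{Troiani}, scalar preprocessing was analyzed in \cite{KZM}, and the matrix-valued function used below was proposed in \cite{Defilippis}. Krzakala, Mergny and Piccolo \cite{KMP} proved the transition of the top eigenvalue for bounded matrix-valued $\cT$ and showed that this threshold is optimal within the class \eqref{eq:D}. They also restrict the preprocessing to a subspace selected by Perron--Frobenius theory. Their results are for Gaussian designs, and they optimize the threshold rather than the overlap.

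\paragraph{Approximate message passing.} We rewrite the eigenvalue equation of $D$ as the fixed point equation of a linear Vector AMP iteration. This correspondence comes from \cite{Ma,MKLZ} and underlies \cite{ZJVM}. We also use the Haar conditioning technique of \cite{RSF}. Overlaps of regularized estimators under an unknown link are estimated from Gaussian data in \cite{Bellec}.

\paragraph{Free probability.} Our limit space is that of a conditionally free product \cite{Boca,BLS}. Its appearance in random matrix theory and its relevance to outliers were shown in \cite{CDG,CG}. Subordination \cite{Biane} was applied to outliers in \cite{BBCF}. Our norm estimate is a Haagerup inequality, proved as in \cite{RX}. The mechanism behind Theorem~\ref{thm:all} has an analogue on free groups, where the positive definite functions $r^{|x|}$ of \cite{Haagerup} leave the regular representation beyond a critical value of $r$; see also \cite{Szwarc}.

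\section{Preliminaries}

\subsection{Notation and definitions}

We write $\preceq$ for the Loewner order, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\|P\|_n=\|P\|_F/\sqrt n$. Eigenvalues $\lambda_i$ are in decreasing order, with unit eigenvectors $v_i$. For symmetric $K$, $\tr\sqrt K$ is the sum of the square roots of its positive eigenvalues. Limits of random quantities are almost sure.

A function is \emph{on side 1} if its argument is a response $y$, and \emph{on side 2} if its argument is a number $s\ge0$. We put $j'=3-j$. A scalar function $f$ acts on $\R^n$ as $\mathrm{diag}(f(y_i))$ on side 1 and as $f(XX^\top)$ on side 2. If $F$ is a matrix-valued function on one side and $P$ has columns $P_l$, then $P\cdot F$ has columns $\sum_lF_{lm}P_l$. In this notation, \eqref{eq:D} is the operator $V\mapsto X^\top((XV)\cdot\cT)$ on $\R^{d\times k}$.

\begin{definition}[Letters and filters]
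A \emph{letter} is a bounded measurable scalar function on side 1 or a bounded continuous one on side 2. A \emph{filter} is a block matrix whose blocks are noncommutative polynomials in letters. The polynomials and the number of blocks do not depend on $n$.
\end{definition}

Our almost sure statements hold simultaneously for all letters in any fixed family that is separable in the supremum norm.

\subsection{Model}

We make the following assumptions throughout.
\begin{enumerate}
\item[(A1)] $n/d\to\delta\in(0,\infty)$ and $B^\top B/d\to I_p$.
\item[(A2)] $X=O\Lambda Q^\top$, with $O,Q$ independent Haar orthogonal matrices and $\Lambda$ rectangular diagonal. The spectral distribution of $XX^\top$ converges in Wasserstein-1 distance to the law of $\sS$, where $\E\sS=1$ and $\nu:=\mathrm{Var}(\sS)\in(0,\infty]$. Also $\|X\|^2=o(n/\log n)$.
\item[(A3)] The link $q$ is measurable with values in a Euclidean space. The $\varepsilon_i$ are i.i.d.\ and independent of $X$.
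\end{enumerate}
We treat $B$ and $\Lambda$ as deterministic; independent random ones are covered by conditioning. The normalizations amount to a rescaling of $q$. Put $s_{\max}=\limsup\|X\|^2\le\infty$.

Let $\mathsf z\sim\mathcal N(0,I_p)$ and $\sY=q(\mathsf z,\varepsilon)$. The link enters our formulas through
\[
C(y)=\E[\mathsf z\mathsf z^\top\mid\sY=y],\qquad \cF(A)=\E[(C-I)A(C-I)] .
\]
Expectations are over $\sY$ on side 1 and over $\sS$ on side 2. Let $\varrho$ be the spectral radius of $\cF$ on symmetric matrices, with the convention $\infty\cdot0=0$ in $\nu\varrho$. We set $C_1(y)=C(y)$ and $C_2(s)=sI_p$; both have mean $I_p$. Theorems~\ref{thm:opt}--\ref{thm:blind} use one more assumption.
\begin{enumerate}
\item[(A4)] $C(\sY)\succ0$ almost surely.
\end{enumerate}
No uniform lower bound is asked for. The assumption always holds when $p=1$. It also holds whenever $\sY$ has a conditional density given $\mathsf z$, because the posterior of $\mathsf z$ then has a density. Section~\ref{sec:ex} shows that it cannot be dropped from Theorem~\ref{thm:all}.

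Finally, let $G_1,G_2$ be bounded centered $k\times k$ functions on sides 1 and 2. Let $\gamma_0=1$, and let $\gamma_i^2$ be the larger of the two values of $\E\|G^{(1)}\cdots G^{(i)}\|_F^2$, where the factors are independent and distributed alternately as $G_1$ and $G_2$. Define
\begin{gather}
\cG_j(A)=\E[G_j^\top AG_j],\qquad \cL P=(P\cdot G_2)\cdot G_1,\label{eq:L}\\
\Upsilon_l=k(4l+1)\max\{1,\|G_1\|_\infty,\|G_2\|_\infty\}\max_{i+i'\in\{2l-1,2l\}}\gamma_i\gamma_{i'} .\label{eq:Ups}
\end{gather}
The expectations defining $\gamma_i$ are traces of alternating compositions of the positive maps $\cG_j$ applied to $I$. Hence $\cG_1\cG_2$ has spectral radius less than one on symmetric matrices if and only if $\gamma_i\to0$. In that case $\gamma_i$ and $\Upsilon_l$ decay exponentially.

\section{Main results}

Section~\ref{sec:gen} treats a given preprocessing function and Section~\ref{sec:opt} constructs the optimal estimator. Section~\ref{sec:all} compares it with all spectral methods. Section~\ref{sec:blind} removes the knowledge of the link.

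\subsection{Spectral estimators with arbitrary preprocessing}\label{sec:gen}

Fix a measurable $\cT$ with values in the symmetric $k\times k$ matrices.

\begin{definition}[Stable pair]\label{def:stable}
Symmetric $k\times k$ matrices $(a,b)$ form a \emph{stable pair at} $\lambda>0$ if:
\begin{enumerate}
\item[(i)] $a-\cT(\sY)\succeq cI$ almost surely for some $c>0$, and $b+(\lambda/s_{\max})I\succ0$;
\item[(ii)] $N_1(y)=(a-\cT(y))^{-1}$ and $N_2(s)=s(\lambda I+sb)^{-1}$ have the same mean $M$, and $M^{-1}=a+b$;
\item[(iii)] for $G_j=N_jM^{-1}-I$, the map $\cG_1\cG_2$ has spectral radius less than one.
\end{enumerate}
\end{definition}

Given a stable pair, let $\cU_\lambda$ be the space of pairs $U=(U_1,U_2)$ of $p\times k$ matrices with
\begin{equation}\label{eq:U}
U_{j'}=\E[C_jU_jG_j],\qquad j=1,2.
\end{equation}
By (iii), each such $U$ determines a unique symmetric solution of
\begin{equation}\label{eq:Sigma}
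\Sigma_{j'}=\E\big[G_j^\top(U_j^\top C_jU_j+\Sigma_j)G_j\big]-U_{j'}^\top U_{j'},\qquad j=1,2.
\end{equation}

\begin{theorem}[Outliers and overlaps]\label{thm:spec}\leavevmode
\begin{enumerate}
\item Suppose that there is a stable pair at $\lambda$, and let $r=\dim\cU_\lambda$. Almost surely, for every small enough $\eps>0$ and all large $n$, $D$ has at most $pk$ eigenvalues above $\lambda-\eps$ and exactly $r$ within distance $\eps$ of $\lambda$. Let $\mathcal V$ be the span of the eigenvectors of these $r$ eigenvalues. There are linear bijections $U\mapsto V_U$ from $\cU_\lambda$ onto $\mathcal V$ such that
\begin{equation}\label{eq:overlap}
\frac{B^\top V_U}{d}\to\delta U_2M,\qquad
\frac{V_U^\top V_U}{d}\to\delta\,\E\big[\sS(\lambda I+\sS b)^{-1}(\sS U_2^\top U_2+\Sigma_2)(\lambda I+\sS b)^{-1}\big].
\end{equation}
\item Suppose that $\cT$ is bounded and $s_{\max}=\max\mathrm{supp}\,\sS<\infty$. Then the spectral distribution of $D$ converges; let $\lambda^\circ$ be the positive part of the right edge of the limit. A stable pair at $\lambda$ exists if and only if $\lambda>\lambda^\circ$, and it is unique. List the points $\lambda>\lambda^\circ$, with multiplicity $\dim\cU_\lambda$, as $\theta_1\ge\dots\ge\theta_m$. Then $m\le pk$,
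\[
\lambda_i(D)\to\theta_i\quad(i\le m),\qquad \max\{\lambda_i(D),0\}\to\lambda^\circ\quad(i>m\text{ fixed}).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:spec}.

\begin{remark}[The family of \cite{ZJVM}]
Take $p=k=1$ and $\cT=g/(g+\gamma)$, with $\E g=0$ and $\gamma=\nu\E[gC]$, under the assumptions of \cite[Section 4.1]{ZJVM}. At $\lambda=1$ the pair $(1,0)$ has $M=1$, $G_1=g/\gamma$ and $G_2=s-1$. It is stable exactly when $\nu\E[gC]^2>\E[g^2]$, which is their criticality condition. Then $U=(\nu,1)$ solves \eqref{eq:U}, so $\lambda_1(D)\to1$. By \eqref{eq:Sigma} and \eqref{eq:overlap}, the squared overlap tends to
\[
\frac{\delta(\gamma^2-\nu\E[g^2])}{\nu\gamma^2+\nu^2\E[g^2C]+(\E[(\sS-1)^3]-2\nu^2)\E[g^2]} .
\]
This is their formula, written with moments in place of free cumulants. Their result thus corresponds to $b=0$.
\end{remark}

\subsection{The optimal estimator}\label{sec:opt}

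For $p\times p$ matrices $A\succeq0$, define
\[
\Psi_j(A)=\big(\E[(I+C_jA)^{-1}C_j]\big)^{-1}-I-A,\qquad\Theta=\Psi_1\circ\Psi_2 .
\]
Under (A4), Lemma~\ref{lem:fp} shows that $\Theta$ has a largest fixed point $b_*$ and that the range of $b_*$ is invariant under $C(\sY)$. Put
\[
a_*=\Psi_2(b_*),\qquad \Omega_*=\delta\,\E[\sS b_*(I+\sS b_*)^{-1}] .
\]
Choose coordinates in which this range is $\R^k\times\{0\}$, and let $C_+,a_+,b_+$ be the upper left $k\times k$ blocks of $C,a_*,b_*$. Let $D^\circ$ be the matrix \eqref{eq:D} for the untruncated function
\[
\cT^\circ(y)=I-C_+(y)^{-1}.
\]
When $p>1$ we must select a vector from an eigenspace. Let $h(s)$ be the affine function of $s/(1+s)$ with $\E h(\sS)=0$ and $\E[\sS h(\sS)]=1$, and set
\begin{equation}\label{eq:score}
\score(P,V)=2\delta\tr\sqrt{MP^\top h(XX^\top)PM/n}-\|V\|_F^2/d .
\end{equation}

\begin{theorem}[Optimal threshold and overlap: achievability]\label{thm:opt}
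Assume (A4). Then $\Omega_*\ne0$ if and only if $\nu\varrho>1$. In that case the following hold.
\begin{enumerate}
\item For $\cT^\circ$, the pair $(I+a_+,b_+)$ is stable at $\lambda=1$. The space $\mathcal V$ of Theorem~\ref{thm:spec} contains a matrix $V_*$ such that $\wh B_*=[V_*,0]\in\R^{d\times p}$ satisfies
\[
B^\top\wh B_*/d\to\Omega_*,\qquad\wh B_*^\top\wh B_*/d\to\Omega_* .
\]
\item If $\wh V$ maximizes $\score((XV)\cdot(b_++\cT^\circ),V)$ over $V\in\mathcal V$, then $\|\wh B_*-[\wh V,0]R\|_F^2/d\to0$ for some orthogonal $p\times p$ matrices $R$.
\item If $p=1$, then $\lambda_1(D^\circ)\to1$, $\limsup\lambda_2(D^\circ)<1$ and $\langle B,v_1(D^\circ)\rangle^2/d\to\Omega_*$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:opt}. The maximization in part 2 has dimension at most $p^2$. If $\nu\varrho\le1$ we set $\wh B_*=0$.

\begin{remark}[Unbounded spectra]
Since $b_+\succ0$, condition (i) of Definition~\ref{def:stable} holds even when $s_{\max}=\infty$. So outlying or unbounded singular values, which \cite{ZJVM} excludes, do not affect this estimator. If $\nu=\infty$, it achieves weak recovery for every link satisfying (A4) with $C\not\equiv I$.
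\end{remark}

\subsection{Optimality among all spectral methods}\label{sec:all}

For every filter $H$, the spectral distribution of $H^\top H$ has a deterministic limit (Lemma~\ref{lem:moments}). Call $H$ \emph{nondegenerate} if this limit has no atom at zero.

\begin{definition}[Spectral estimator]\label{def:spectral}
A sequence $\wh\beta\in\R^d$ is a \emph{spectral estimator} if every subsequence has a further subsequence along which, in Euclidean norm,
\[
\wh\beta=X^\top(I+XX^\top)^{-1/2}H'x+o(1),\qquad\|x\|=O(1),\qquad Hx\to0,
\]
for some vectors $x$ and filters $H,H'$, with $H$ nondegenerate.
\end{definition}

Taking $H=H_0-\lambda I$ admits every eigenvector of a symmetric filter $H_0$ whose eigenvalue stays away from the atoms of the limiting spectrum. Bulk and edge eigenvectors are included, and an oracle may choose among them. Singular vectors and eigenvectors of nonsymmetric filters or pencils are covered in the same way, whenever the shifted filter is nondegenerate. The class is closed under linear combinations with bounded coefficients, by taking direct sums.

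For example, let $\cT$ and $\|X\|$ be bounded. The columns of a unit eigenvector of $D$, with eigenvalue away from zero and from atoms, are spectral estimators: use $H_0P=S^{1/2}((S^{1/2}P)\cdot\cT)$ with $S=XX^\top$. Appendix~\ref{app:spec} shows that the columns of $V_U/\sqrt d$, and so those of $\wh B_*/\sqrt d$, are spectral estimators as well. Some condition on $H$ is necessary, since $H=0$ would allow $x$ to be the signal itself.

\begin{theorem}[Optimal threshold and overlap: converse]\label{thm:all}
Assume (A4). Almost surely, every spectral estimator satisfies
\begin{equation}\label{eq:orth}
d^{-1/2}(B-\wh B_*)^\top\wh\beta\to0 .
\end{equation}
In particular, no spectral estimator achieves weak recovery if $\nu\varrho\le1$. If $\wh\Pi$ is the projection onto a fixed number of orthonormal spectral estimators, then $B^\top\wh\Pi B/d\preceq\Omega_*+o(1)$.
\end{theorem}

The proof is in Appendix~\ref{app:all}.

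\begin{remark}[The conjecture of \cite{MKLZ}]
For $p=1$ and $\nu\varrho>1$, \eqref{eq:orth} says that
\[
d^{-1/2}|\langle B,\wh\beta\rangle|=\sqrt{\Omega_*}\,|\langle v_1(D^\circ),\wh\beta\rangle|+o(1).
\]
Thus $v_1(D^\circ)$, the estimator proposed in \cite{MKLZ}, is optimal among all spectral estimators. Up to sign and a vanishing error, it is the only optimal unit vector in the class.
\end{remark}

\subsection{Unknown link function}\label{sec:blind}

For $V\in\R^{d\times k}$ with $k\le p$, let $\loss(V)=\min_R\|B-[V,0]R\|_F^2/d$, the minimum being over orthogonal $R$. By Theorems~\ref{thm:opt} and~\ref{thm:all}, the least limiting loss of a spectral method is $p-\tr\Omega_*$.

A \emph{candidate} consists of integers $1\le k\le p$ and $l\ge1$, a rational $\eps\in(0,1)$, a rational $k\times k$ matrix $b\succ0$, and a function $F(y)$ equal to rational $k\times k$ matrices on finitely many dyadic cubes and to zero elsewhere. Enumerate the candidates once and for all. For each of them put
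\[
N_2=s(I+sb)^{-1},\qquad M=\E N_2,\qquad G_2=N_2M^{-1}-I,\qquad G_1=F-\E F .
\]
In this subsection, all expectations, including those in $h$ and \eqref{eq:Ups}, are computed as averages over the $y_i$ or over the eigenvalues of $XX^\top$, and $\delta$ is computed as $n/d$.

Discard the candidate unless $\Upsilon_l\le\eps^2$. Otherwise, let $\mathcal W$ be the span of the left singular vectors of $\cL^l$ with singular value at least $\eps$. To $P\in\mathcal W$ attach $V(P)=X^\top(P\cdot(I+sb)^{-1})$ and the value
\begin{equation}\label{eq:pen}
\score(P,V(P))-3\kappa\sqrt\eps\,\|P\|_n,\qquad\kappa=2p\delta(1+\|h\|_\infty^{1/2}).
\end{equation}
Let $\wh V^{(m)}$ be the $V(P)$ of largest value among the first $m$ candidates, or zero if there is none. It depends only on $(X,y)$, $p$ and $m$. For fixed $m$, the spaces $\mathcal W$ have bounded dimension.

\begin{theorem}[No knowledge of the link is needed]\label{thm:blind}
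For every model satisfying (A1)--(A4), almost surely
\[
\limsup_{m\to\infty}\,\limsup_{n\to\infty}\,\loss(\wh V^{(m)})\le p-\tr\Omega_* .
\]
\end{theorem}

The proof is in Appendix~\ref{app:blind}.

\section{Proof overview}

Let $Z=XB$. The vectors $wZ$, for polynomials $w$ in letters, converge to vectors of an explicit Hilbert space $\cH$. On vectors asymptotically orthogonal to all of them, filters act as if $X$ and $y$ were independent. This reduces the outlier problem to a problem on $\cH$ (Appendix~\ref{app:limit}).

A stable pair turns $DV=\lambda V$ into the bounded equations $P_2=P_1\cdot G_1$ and $P_1=P_2\cdot G_2$. Stability makes a power of $\cL$ contract when $X$ and $y$ are independent. The contraction rate depends only on second moments, which is why the edges of the spectrum of $X$ play no role. On $\cH$ the equations reduce to \eqref{eq:U}, and an inertia count transfers the answer to $D$.

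For the converse we compute the correlation of the residual $X(B-\wh B_*)$ with $wZ$. For an alternating word of centered letters it factors, with one factor $\E[fG_j]$ per letter $f$. Stability says that these correlations are square summable, so the residual is almost uncorrelated with $wZ$ whenever $w$ has small normalized Frobenius norm. The projection onto the kernel of a nondegenerate filter is a limit of such polynomials, and \eqref{eq:orth} follows.

Finally, the limit of $P_2$ is $ZU_2$ plus noise that is spread evenly over the spectrum of $XX^\top$. The function $h$ cancels this noise, so $U_2^\top U_2$ can be read from the data. This justifies the score \eqref{eq:score}.

\section{Examples}\label{sec:ex}

\paragraph{Phase retrieval.} For $y=\|z\|$ we have $C=(y^2/p)I$ and $\varrho=2/p$. Spectral weak recovery is possible exactly when $\nu>p/2$. For $p=1$, Theorem~\ref{thm:opt} gives the overlap of $\cT^\circ(y)=1-y^{-2}$, which is simulated in \cite{ZJVM} but lies outside their theory.

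\paragraph{Corrupted orientations.} Let $p=2$. With probability $\alpha<1$ the response is the line through $z$, and otherwise it is a uniformly random line. Then $C=(1-\alpha)I+2\alpha\Pi_y$, where $\Pi_y$ projects onto the line. These matrices do not commute. One finds $\varrho=\alpha^2$ and $\Psi_1(tI)=\alpha^2t(1+(1-\alpha^2)t)^{-1}I$. If $X^\top X=\delta I$ with $\delta>1$, then $\Psi_2(A)=(\delta-1)A$. The threshold is $\delta=1+\alpha^{-2}$, and above it
\[
\Omega_*=\frac{\delta(\alpha^2(\delta-1)-1)}{\alpha^2(\delta-1)^2-1}\,I .
\]

Now take $\alpha=1$ and $n=2d$, so that (A4) fails and $\nu\varrho=1$. The filter $HP=2P-P\cdot\Pi_y-\frac12XX^\top P$ annihilates $Z$. It is a sum of two asymptotically free projections of trace $1/2$, so its limiting law is the arcsine law and it is nondegenerate. The columns of $B/\sqrt d=X^\top Z/(2\sqrt d)$ are therefore spectral estimators, and the conclusion of Theorem~\ref{thm:all} at the threshold fails.

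\section{Discussion}

\paragraph{Scope of the converse.} Definition~\ref{def:spectral} is our formalization of a phrase that \cite{MKLZ} leaves informal. It does not include entrywise nonlinearities applied to iterates, as in Bayes-GVAMP \cite{ZJVM}. Nor does it include linear estimators $X^\top f(y)$, which are useful when $\E[\mathsf z\mid\sY]\ne0$. Theorem~\ref{thm:all} makes no claim about all polynomial-time algorithms.

\paragraph{Other designs.} The conjecture in \cite{MKLZ} is stated for real or complex designs that are only right-invariant. We have treated the real bi-invariant case. Our formulas cannot hold for every right-invariant design: stacking two copies of a noiseless dataset doubles $1+\nu$ and adds no information.

\appendix

\section{The limit space}\label{app:limit}

On each side, fix a unital algebra of letters that is separable in the supremum norm, contains all letters under discussion, and is dense in $L^2$ for the weight $1+\tr C_j$. The two lemmas below are preserved by uniform limits of letters, so it suffices to prove them for countably many.

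\subsection{Construction}

Let $L^2_j$ be the space of square-integrable scalar functions on side $j$, and $L_j^0$ its centered subspace. Let $L^2(C_j)$ be the space of $\R^p$-valued functions with squared norm $\E[\ell^\top C_j\ell]$. The constants form an isometric copy of $\R^p$ in it; call the orthogonal complement $\mathcal K_j$. Define
\[
\cN_{j'}=\mathcal K_j\oplus(L_j^0\otimes\mathcal K_{j'})\oplus(L_j^0\otimes L_{j'}^0\otimes\mathcal K_j)\oplus\cdots,\qquad\cH=\R^p\oplus\cN_1\oplus\cN_2 .
\]
Since $\cN_{j'}=\mathcal K_j\oplus(L_j^0\otimes\cN_j)$, we have $\cH=L^2(C_j)\oplus(L_j^2\otimes\cN_j)$ for each $j$. Letters on side $j$ act by multiplication in this description. Let $e_j$ be the projection onto the constants $\cE_j=\R^p\oplus\cN_j$, so that $1-e_j$ projects onto $\cN_{j'}$.

We treat tuples of vectors as matrices with columns in $\cH$, and write $\sP^*\sP'$ for their matrix of inner products. Let $\sZ$ be the standard basis of $\R^p\subset\cH$. For $\sP=\sZ U+\xi$ and $\sP'=\sZ U'+\xi'$, with $\xi,\xi'$ in $\cN_j$, and bounded $F,F'$ on side $j$, the construction gives
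\begin{gather}
(\sP\cdot F)^*(\sP'\cdot F')=\E\big[F^\top(U^\top C_jU'+\xi^*\xi')F'\big],\label{eq:R1}\\
\sP\cdot F-\sZ\,\E[C_jUF]\ \text{ has columns in }\cN_{j'}\quad\text{if }\E F=0.\label{eq:R2}
\end{gather}
By induction on the length of the tensors, the columns of the $w\sZ$, for polynomials $w$, span a dense subspace of $\cH$.

A \emph{reduced word} is a product $f_1\cdots f_m$ of centered letters on alternating sides $j_1,\dots,j_m$. Reduced words and $1$ span all polynomials. By \eqref{eq:R2}, $f_1\cdots f_m\sZ$ has columns in $\cE_{j_1'}$, and
\begin{equation}\label{eq:cfree}
\sZ^*f_1\cdots f_m\sZ=\E[f_1C_{j_1}]\cdots\E[f_mC_{j_m}] .
\end{equation}
For $p=1$ and $C_1=C_2=1$ we obtain the usual free product space $\cH_0$, and \eqref{eq:cfree} defines the free product trace $\tau$. We write $\E_j$ for the trace-preserving conditional expectation onto side $j$ in the free product von Neumann algebra.

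\subsection{Convergence}

Put $W=\Lambda Q^\top B$, so that $Z=OW$. Let $\bar Z=Z(Z^\top Z)^{-1/2}$ and $\bar W=W(W^\top W)^{-1/2}$, with orthonormal complements $\bar Z_\perp,\bar W_\perp$. Given $(W,Z,y)$,
\begin{equation}\label{eq:cond}
O=\bar Z\bar W^\top+\bar Z_\perp\tilde O\bar W_\perp^\top,\qquad\tilde O\text{ Haar}.
\end{equation}
Let $\bar Z'$ be an independent uniform $p$-frame. Let $J$ be an orthogonal matrix, measurable in $(\bar Z,\bar Z')$, that maps $\bar Z$ to $\bar Z'$ and fixes all vectors orthogonal to both frames. By \eqref{eq:cond}, $JO$ is Haar and independent of $y$. We call $JX$ the \emph{null design}.

\begin{lemma}\label{lem:moments}
Almost surely, $n^{-1}\tr w\to\tau(w)$ and $n^{-1}Z^\top wZ\to\sZ^*w\sZ$ for every polynomial $w$.
\end{lemma}

\begin{proof}
\emph{Single letters.} The matrix $Q^\top B$ is a standard Gaussian matrix multiplied on the right by a matrix tending to $I_p$. For $f$ on side 2, $n^{-1}Z^\top fZ$ is therefore, up to this factor, a sum of independent Gaussian squares with weights $s_if(s_i)/n$, where $s_i$ are the eigenvalues of $XX^\top$. The weights have bounded absolute sum and are $o(1/\log n)$. Bernstein's inequality gives the limit $\E[fC_2]$. In particular $W^\top W/n\to I$.

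Given $W$, the matrix $Z$ has i.i.d.\ $\mathcal N(0,W^\top W/n)$ rows conditioned on $Z^\top Z=W^\top W$. For a set of $m\le\lceil n/2\rceil$ rows, the conditioning multiplies the density by at most $\sup w_{n-m}/w_n(nI)$, where $w_n$ is the standard $p\times p$ Wishart density. Both terms have order $n^{-p(p+1)/4}$ by Stirling's formula, so the ratio is bounded. Apply a fourth moment bound and Borel--Cantelli to each half of the rows. For $f$ on side 1 this gives $n^{-1}\tr f\to\E f$ and $n^{-1}Z^\top fZ\to\E[fC_1]$; the means converge by dominated convergence of the Gaussian densities.

\emph{Traces.} Passing to the null design changes $w$ by bounded rank. So the first claim is asymptotic freeness under Haar orthogonal conjugation \cite{CS}.

\emph{Reduced words.} Insert $I=\bar Z\bar Z^\top+\bar Z_\perp\bar Z_\perp^\top$ between the letters of $\bar Z^\top f_1\cdots f_m\bar Z$. The term containing only $\bar Z\bar Z^\top$ converges to \eqref{eq:cfree}. By \eqref{eq:cond}, every other term has a factor whose entries have the form $x^\top x_t$, $t\ge1$, where
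\[
x_t=\tilde O^{\pm1}u_t,\qquad u_{t+1}=A_tx_t .
\]
Here $x,u_1,A_t$ are bounded and determined by $(W,Z,y)$, and $\tr A_t=o(n)$. We show that $x^\top x_t\to0$.

Given the earlier steps, the matrix applied at step $t$ is determined on a space $E_t$ spanned by some of the $u_s,x_s$ with $s<t$, and is a uniform isometry on $E_t^\perp$. So $x_t=x_t'+\zeta_t$, where $x_t'$ is determined by the past, $\|x_t'\|=\|\Pi_{E_t}u_t\|$, and $\zeta_t$ is uniform on a sphere in a subspace of bounded codimension. Let $F_t$ be the span of $u_1,\dots,u_t,x_1,\dots,x_{t-1},x_t'$. By concentration on the sphere, the direction of $\zeta_t$ and the vector $A_t\zeta_t$ are asymptotically orthogonal to $F_t$ and to each other. Since $E_{t+1}\subset F_t+\R\zeta_t$, the relation $x_t'\to0$ implies $x_{t+1}'\to0$. As $x_1'=0$ and $x^\top\zeta_t\to0$, the claim follows.
\end{proof}

Equip $\R^n$ with the norm $\|\cdot\|_n$. For a bounded sequence $x\in\R^n$, write $x\wto\sx\in\cH$ if $n^{-1}x^\top wZ\to\sx^*w\sZ$ for all $w$. Write $x\to\sx$, and call the convergence strong, if also $\|x\|_n\to\|\sx\|$. Lemma~\ref{lem:moments}, density and separability give the usual properties (compare \cite{KS}):
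\begin{itemize}
\item bounded sequences have weakly convergent subsequences, and every $\sx$ is a strong limit;
\item sums and polynomials preserve both kinds of convergence;
\item inner products converge if one factor converges weakly and the other strongly.
\end{itemize}

We need the following form of strong asymptotic freeness \cite[Section D.2.1]{ZJVM}; see \cite{CM} for the unitary case. Let $O'$ be Haar on the special orthogonal group, let $Y_1,\dots,Y_m$ be deterministic matrices of bounded norm, and let $w$ be a $*$-polynomial. Then almost surely
\begin{equation}\label{eq:strong}
\|w(O',Y_1,\dots,Y_m)\|\le\|w(u,Y_1,\dots,Y_m)\|+o(1),
\end{equation}
where $u$ is a Haar unitary free from the $Y_i$. We only use $O'$ to conjugate diagonal matrices, so its determinant is immaterial.

\begin{lemma}\label{lem:compact}
Let $G_1,G_2$ be centered $k\times k$ matrices of letters, and let $l\ge1$.
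\begin{enumerate}
\item[(a)] On $\cH^k$, $\|(1-e_2)\cL^l\|\le\Upsilon_l$. Also $\cL^l$ maps $\cN_2^k$ to itself with norm at most $\Upsilon_l$.
\item[(b)] Almost surely, $\cL^l$ on $\R^{n\times k}$ differs by bounded rank from an operator of norm at most $\Upsilon_l+o(1)$. Moreover, every $P\wto0$, along any subsequence, satisfies $\limsup\|\cL^lP\|_n\le\Upsilon_l\limsup\|P\|_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a tuple in $\cN_j$ and multiply it by $i$ alternating factors, beginning with $G_j$. By \eqref{eq:R1} and \eqref{eq:R2}, it moves between $\cN_1$ and $\cN_2$, and its norm is multiplied by at most $\gamma_i$. The same holds for the transposed factors. Applying this to $\cL^l$ on $\cN_2^k$ and to its adjoint on $\cN_1^k$ proves (a). In $\cH_0$ the same estimate holds for tuples in all of $\cE_j$.

On $\cH_0^k$, multiplication $T$ by $G_j$ satisfies $e_jTe_j=0$. Hence
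\[
T=Te_j+(1-e_j)T(1-e_j)+e_jT .
\]
Expand the $2l$ factors of $\cL^l$ in this way. Since $(1-e_1)(1-e_2)=0$, a nonzero term consists of factors of the first type, then at most one of the second, then factors of the third. There are $4l+1$ such terms. A string of $i$ factors of the first type has norm at most $\gamma_i$, and by taking adjoints so does a string of the third type. Thus $\|\cL^l\|\le\Upsilon_l/k$ on $\cH_0^k$.

Let $\cL'$ be the operator $\cL$ for the null design. Apply the last bound to the empirical laws of the $y_i$ and the $s_i$, after recentering the $G_j$ by $o(1)$. Conditioning on $y$ and using \eqref{eq:strong} on each block gives $\|\cL'^l\|\le\Upsilon_l+o(1)$. By Fubini's theorem, for almost all data this holds for almost every sequence $\bar Z'$.

Fix such data and a sequence $x\wto0$. It is asymptotically orthogonal to $\bar Z$ by definition. Both $x$ and $\bar Z$ are almost surely asymptotically orthogonal to $\bar Z'$, by independence. So $Jx-x$ and $J^\top x-x$ tend to zero. Letters preserve weak convergence to zero, so induction over the factors gives $\|\cL^lP-\cL'^lP\|_n\to0$. This proves (b).
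\end{proof}

From now on we work on the event of probability one given by these two lemmas.

\section{Proof of Theorem~\ref{thm:spec}}\label{app:spec}

\subsection{Proof of part 1}

For large $n$ the law of $y_i$ is absolutely continuous with respect to that of $\sY$. We may therefore assume that $\cT$ takes values in the support of $\cT(\sY)$. If $s_{\max}<\infty$, extend functions of $s$ by constants from slightly beyond $s_{\max}$. By condition (i), the entries of $N_1$, of $N_{2,\mu}=s(\mu I+sb)^{-1}$ and of $\sqrt{1+s}\,(\mu I+sb)^{-1}$ are then letters, smooth in $\mu$ near $\lambda$ in the supremum norm.

For $t\in[0,1]$, define a symmetric filter on pairs of $n\times k$ matrices by
\[
\bH^{(t)}(P_1,P_2)=\big((tP_1\cdot G_1-P_2)M,\ (tP_2\cdot G_2-P_1)M\big).
\]
The $j$th component of $\bH^{(1)}$ is $P_j\cdot N_j-(P_1+P_2)M$. Let $\bH_\mu$ be obtained from this expression by replacing $N_2$ with $N_{2,\mu}$, keeping $M$ fixed.

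\paragraph{Step 1: inertia.} Let $n_-$ count negative eigenvalues. We claim that, for $\mu$ near $\lambda$,
\begin{equation}\label{eq:inertia}
n_-(\bH_\mu)=kn-\#\{i:\lambda_i(D)\ge\mu\}.
\end{equation}
Consider the quadratic form in $P_1,P_2,A\in\R^{n\times k}$ and $V\in\R^{d\times k}$ given by
\[
\langle P_1,P_1\cdot N_1\rangle+2\langle XV,P_2\rangle-\langle V,\mu V+X^\top XVb\rangle-2\langle A,P_1+P_2\rangle+\langle A,AM^{-1}\rangle .
\]
It is negative definite in $V$ and positive definite in $A$. Completing the squares in these variables leaves the form of $\bH_\mu$, so the negative index is $kd+n_-(\bH_\mu)$. Alternatively, completing the positive square in $P_1$ leaves
\[
\langle A,A\cdot(b+\cT)\rangle+2\langle XV-A,P_2\rangle-\langle V,\mu V+X^\top XVb\rangle .
\]
With $A'=XV-A$ and a linear shift $P_2'$ of $P_2$, this equals $\langle V,(D-\mu)V\rangle+2\langle A',P_2'\rangle$. Its negative index is $n_-(D-\mu)+kn$. This proves \eqref{eq:inertia}.

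\paragraph{Step 2: the kernel in the limit.} Let $\cZ_t$ be the kernel of $\bH^{(t)}$ on $(\cH^k)^2$. Its elements satisfy $\sP_2=t^{2l}\cL^l\sP_2$ for all $l$. By Lemma~\ref{lem:compact}(a), $\sP_2\in\cE_2^k$, and then $\sP_1\in\cE_1^k$ by \eqref{eq:R2}. Writing $\sP_j=\sZ U_j+\xi_j$, we get $U_{j'}=t\,\E[C_jU_jG_j]$. Conversely, given such $U$, the remaining equation is
\[
(1-t^2\cL)\xi_2=t^2\cL(\sZ U_2)-\sZ U_2\in\cN_2^k .
\]
It has a unique solution in $\cN_2^k$ by Lemma~\ref{lem:compact}(a). So $\cZ_1\cong\cU_\lambda$, and \eqref{eq:R1} shows that $\Sigma_j=\xi_j^*\xi_j$ solves \eqref{eq:Sigma}. Moreover $\cZ_0=0$, and for $t>0$ the space $\cZ_t$ is isomorphic to the $t^{-2}$-eigenspace of one linear map on $\R^{p\times k}$. Hence $\sum_t\dim\cZ_t\le pk$.

\paragraph{Step 3: approximate null vectors.} Let $P=(P_1,P_2)$ be bounded with $\bH^{(t)}P\to0$. Along a subsequence it converges weakly to an element of $\cZ_t$. Subtract a strong approximation of this limit. The remainder tends weakly to zero and satisfies $P_2=t^{2l}\cL^lP_2+o(1)$ and $P_1=tP_2\cdot G_2+o(1)$. By Lemma~\ref{lem:compact}(b) with $\Upsilon_l<1$, it tends to zero in norm. So the convergence is strong.

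It follows that exactly $\dim\cZ_t$ eigenvalues of $\bH^{(t)}$ tend to zero, while the others stay away from zero. Indeed, strong approximations of a basis of $\cZ_t$ give at least this many. One more, along any subsequence, would give too many orthonormal vectors in $\cZ_t$.

\paragraph{Step 4: eigenvalues.} The ordered eigenvalues of $\bH^{(t)}$ are Lipschitz in $t$, uniformly in $n$. By Steps 2 and 3 and compactness of $[0,1]$, there is $c>0$ such that, for large $n$, all but $pk$ of them avoid $(-c,c)$ for all $t$. Since $n_-(\bH^{(0)})=kn$, we get $n_-(\bH_{\lambda-\eps})\ge kn-pk$ for small $\eps$. By \eqref{eq:inertia}, at most $pk$ eigenvalues of $D$ exceed $\lambda-\eps$.

Next, $\bH_\mu=\bH_\lambda-(\mu-\lambda)\mathbb W+O((\mu-\lambda)^2)$, where
\[
\mathbb W(P_1,P_2)=(0,\,P_2\cdot s(\lambda I+sb)^{-2}).
\]
The form of $\mathbb W$ is positive definite on $\cZ_1$. For if it vanishes at $\sP$, then $\sP_1\cdot N_1=\sP_2\cdot N_2=0$, so $\sP_1=0$ and $\sP_2=0$. By Step 3, it is uniformly positive on the span of the $r$ eigenvectors of $\bH_\lambda$ with small eigenvalues. By first-order perturbation theory, for small $\eps$ and large $n$ these $r$ eigenvalues are positive at $\mu=\lambda-\eps$ and negative at $\mu=\lambda+\eps$. The others keep their signs. By \eqref{eq:inertia}, exactly $r$ eigenvalues of $D$ lie in $[\lambda-\eps,\lambda+\eps)$. As $\eps$ is arbitrarily small, they converge to $\lambda$.

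\paragraph{Step 5: eigenvectors.} To $V$ associate $P_1=(XV)\cdot(a-\cT)$ and $P_2=(XV)\cdot(b+\cT)$. If $DV=\mu V$, then $X^\top P_2=\mu V+X^\top XVb$. Therefore
\begin{equation}\label{eq:VP}
V=X^\top(P_2\cdot(\mu I+sb)^{-1}),\qquad XV=(P_1+P_2)M=P_1\cdot N_1=P_2\cdot N_{2,\mu},
\end{equation}
and $\bH_\mu P=0$. Take an orthogonal basis of $\mathcal V$ made of eigenvectors, scaled so that the associated pairs have unit norm. By Step 3, these pairs converge strongly, along subsequences, to unit vectors of $\cZ_1$. By \eqref{eq:VP} the limits are $\mathbb W$-orthogonal, so they form a basis of $\cZ_1$.

Consequently the linear map that sends $V\in\mathcal V$ to the projection of $(Z^\top P_1/n,Z^\top P_2/n)$ onto $\cU_\lambda$ is bijective for large $n$. Let $U\mapsto V_U$ be its inverse. The pair associated with $V_U$ converges strongly to the element of $\cZ_1$ labelled by $U$, and
\[
V_U=X^\top(P_2\cdot(\lambda I+sb)^{-1})+o(\sqrt n).
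\]
Now \eqref{eq:overlap} follows from \eqref{eq:R1}. Since $\bH_\lambda$ is nondegenerate by Step 3, the last display also shows that the columns of $V_U/\sqrt d$ are spectral estimators. \qed

\subsection{Proof of part 2}

Work with $k\times k$ matrices over the free product von Neumann algebra, and put $\mathsf D=\sS^{1/2}\cT\sS^{1/2}$. The corresponding filter has the same nonzero eigenvalues as $D$. By Lemma~\ref{lem:moments} and faithfulness of $\tau$, the spectral distribution of $D$ converges, and $\lambda^\circ=\max(\{0\}\cup\mathrm{spec}\,\mathsf D)$. By part 1, a stable pair can exist only at $\lambda>\lambda^\circ$. On this half-line,
\[
\Gamma(\lambda)=\sS^{1/2}(\lambda-\mathsf D)^{-1}\sS^{1/2}=(\lambda-\sS\cT)^{-1}\sS
\]
is positive and analytic.

\paragraph{Uniqueness.} Given a stable pair, the series $W_j=G_j+G_jG_{j'}+G_jG_{j'}G_j+\cdots$ converge in $L^2(\tau)$. Put $\Gamma=(I+W_1+W_2)M$ and $\Xi_j=M^{-1}(I+W_{j'})M$. Then $\Gamma=N_j\Xi_j$ and $\Xi_1+\Xi_2=I+(a+b)\Gamma$. It follows that $\Xi_2=I+(b+\cT)\Gamma$ and $(\lambda+\sS b)\Gamma=\sS\Xi_2$, whence $(\lambda-\sS\cT)\Gamma=\sS$. So
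\begin{equation}\label{eq:series}
\Gamma(\lambda)=(I+W_1+W_2)M,\qquad N_j=\E_j\Gamma(\lambda).
\end{equation}
This determines the pair.

\paragraph{Existence for large $\lambda$.} With $\theta=1/\lambda$ and $\alpha=\theta a$, condition (ii) reads
\[
\alpha=\big(\E[\sS(I+\theta\sS b)^{-1}]\big)^{-1}-\theta b,\qquad
b=\theta^{-1}\Big(\big(\E[(\alpha-\theta\cT)^{-1}]\big)^{-1}-\alpha\Big).
\]
The right sides extend analytically to $\theta=0$, where they equal the constants $I$ and $-\E\cT$. The implicit function theorem gives a solution for small $\theta$. It satisfies (i), and it satisfies (iii) because $G_1=O(\theta)$ and $G_2=O(1)$.

\paragraph{Continuation.} For every $\lambda>\lambda^\circ$, define $N_j=\E_j\Gamma(\lambda)$, and let $M$ be their common mean. Since $\Gamma(\lambda)\succeq c\sS$ for some $c>0$, we have $N_1\succeq cI$. So $a=N_1^{-1}+\cT$ and $b=M^{-1}-a$ are analytic in $\lambda$. For large $\lambda$, $a$ does not depend on $y$ and $(\lambda+\sS b)N_2=\sS$. By analyticity, both facts hold on the whole half-line. This gives (ii), and (i) follows because the $N_j$ are bounded and positive.

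For large $\lambda$, \eqref{eq:series} identifies the component of $\Gamma(\lambda)$ on reduced words of a given length and first side as $G_jG_{j'}\cdots M$. This also continues analytically. These components are orthogonal in $L^2(\tau)$, so $\gamma_i\to0$, which is (iii).

Finally, $\|D\|$ is bounded. Cover each compact subinterval of $(\lambda^\circ,\infty)$ by finitely many of the neighborhoods from part 1. This proves the claims about the $\theta_i$, and gives $\limsup\lambda_{m+1}(D)\le\lambda^\circ$. If $\lambda^\circ>0$, convergence of the spectral distribution gives the matching lower bound for every fixed index. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Decompose $\R^p$ orthogonally into minimal subspaces that are almost surely invariant under $C(\sY)$, and call them \emph{blocks}. Each block has its own value of $\varrho$. The value for $\R^p$ is their maximum, because the spectral radius of a positive map is the growth rate of its powers applied to $I$.

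\begin{lemma}\label{lem:fp}
Under (A4), $\Theta$ has a largest fixed point $b_*$, and it is block diagonal. On a block with $\nu\varrho\le1$, $b_*=0$. On a block with $\nu\varrho>1$, both $a_1=a_*$ and $a_2=b_*$ are positive definite. On such a block,
\begin{equation}\label{eq:NG}
N_j=(I+C_ja_j)^{-1}C_j,\qquad M=\E N_j=(I+a_1+a_2)^{-1},\qquad G_j=N_jM^{-1}-I
\end{equation}
are bounded, and $\cG_1\cG_2$ has spectral radius less than one.
\end{lemma}

\begin{proof}
For $A\succeq0$, put $N=(I+C_jA)^{-1}C_j$, $M=\E N$ and $G=NM^{-1}-I$. Completing the square gives
\begin{equation}\label{eq:var}
u^\top\Psi_j(A)u=\min_{\E[C_j\ell]=u}\E\big[(\ell-u)^\top C_j(\ell-u)+(C_j\ell-u)^\top A(C_j\ell-u)\big].
\end{equation}
The unique minimizer in $L^2(C_j)$ is $\ell=(I+AC_j)^{-1}M^{-1}u$, and $C_j\ell-u=Gu$. So $\Psi_j$ is nonnegative, monotone and concave, with $\Psi_j(0)=0$ and $\E[G^\top AG]\preceq\Psi_j(A)$. It is continuous, since $0\preceq N\preceq C_j$.

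We have $\Psi_2(A)=\psi(A)$ for a nondecreasing concave scalar function $\psi$. The identity $N=C_j-C_jAN$ gives $\psi(t)/t\to\nu$ and $\Psi_1(tA)=t\cF(A)+o(t)$ as $t\downarrow0$. In particular $0<\psi(t)\le\nu t$ for $t>0$.

\emph{Largest fixed point.} By (A4), $\E[t(C^{-1}+tI)^{-1}]\to I$ as $t\to\infty$, so $\Psi_1(tI)=o(t)$. Since $\psi(t)=O(t)$ for large $t$, we can fix $t_0$ with $\Theta(t_0I)\prec t_0I$. By concavity, $\Theta(tI)\prec tI$ for all $t\ge t_0$. Taking $t=\|b\|$ shows that every fixed point satisfies $b\preceq t_0I$. The iterates of $\Theta$ from $t_0I$ therefore decrease to the largest fixed point, and they are block diagonal.

From now on consider one block. If $\varrho=0$, then $C=I$, $\Psi_1=0$ and $b_*=0$. Suppose that $\varrho>0$. By minimality, no $u\ne0$ satisfies $Cu=u$ almost surely. If $A\succ0$ and $j=1$, the minimizer in \eqref{eq:var} can equal $u$ only if $Cu$ is constant, and hence equal to $u$. Therefore
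\begin{equation}\label{eq:strict}
\E[G^\top AG]\prec\Psi_1(A)\prec\cF(A)\qquad(A\succ0).
\end{equation}
By the Perron--Frobenius theorem, $\cF(A_0)=\varrho A_0$ for some nonzero $A_0\succeq0$. If $A_0u=0$, then $A_0(C-I)u=0$ almost surely. So the kernel of $A_0$ is invariant, and $A_0\succ0$.

\emph{The case $\nu\varrho>1$.} The expansions at zero give $\Theta(tA_0)\succeq tA_0$ for small $t$. Hence $b_*\succeq tA_0\succ0$ and $a_*\succ0$. Then $N_j\preceq a_j^{-1}$, and \eqref{eq:strict} gives $\cG_1\cG_2(b_*)\preceq\cG_1(a_*)\prec b_*$. So the spectral radius is less than one.

\emph{The case $\nu\varrho\le1$.} Let $b\ne0$ be a fixed point and $a=\psi(b)$; these have the same kernel. If $bu=0$, then \eqref{eq:var} forces $\ell=u$ and $a(C-I)u=0$. So the kernel is invariant, and $b\succ0$. By \eqref{eq:strict}, $b\prec\cF(a)\preceq\nu\cF(b)$. Since $\cF$ is self-adjoint, $\tr(A_0b)<\nu\varrho\tr(A_0b)$, a contradiction.
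\end{proof}

The lemma proves the threshold statement and shows that $(I+a_+,b_+)$ is stable at $\lambda=1$. On the range of $b_*$, the identity $C_ja_jN_j=C_j-N_j$ gives
\[
\E[C_ja_jG_j]=(I-M)M^{-1}-a_j=a_{j'},\qquad(a_jC_ja_j+a_j)G_j=a_jC_j(I+a_{j'})-a_j .
\]
By the first equality, $U_j=a_j$, padded with zero rows, solves \eqref{eq:U}. Multiplying the second on the left by $G_j^\top$ and averaging gives $a_{j'}+a_{j'}^2$. So $\Sigma_j=a_j$ solves \eqref{eq:Sigma}. With $V_*=V_U$, the two limits in \eqref{eq:overlap} both equal $\delta b_+M$, up to zero padding. This proves part 1. Part 3 follows from Theorem~\ref{thm:spec}, since $pk=1$.

For part 2, let $V=V_U$ and $P=(XV)\cdot(b_++\cT^\circ)$. Then $P\to\sZ U_2+\xi_2$, and \eqref{eq:R1} gives $P^\top h(XX^\top)P/n\to U_2^\top U_2$. By \eqref{eq:overlap}, uniformly in $U$,
\[
\score(P,V)=2\|B^\top V/d\|_*-\|V\|_F^2/d+o(\|U\|).
\]
Theorem~\ref{thm:all}, whose proof does not use part 2, allows us to replace $B$ by $\wh B_*$. The score is then
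\[
\|\wh B_*\|_F^2/d-\min_R\|\wh B_*-[V,0]R\|_F^2/d+o(\|U\|).
\]
Since $\|V_U\|_F^2/d\ge c\|U\|^2$, the maximizers have bounded $U$. Comparison with $V_*$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

Use \eqref{eq:NG} on all of $\R^p$, so that $N_j=C_j$ on the blocks where $b_*=0$. Pad the tuples from Appendix~\ref{app:opt} with zero columns. We obtain $\sP_j=\sZ a_j+\xi_j$, with $\xi_j$ in $\cN_j$ and $\xi_j^*\xi_j=a_j$. By \eqref{eq:VP},
\[
X\wh B_*\to\wh\sZ=\sP_1\cdot N_1=\sP_2\cdot N_2 .
\]
By \eqref{eq:R1}, $\wh\sZ^*\wh\sZ=I-M$. Let $\sR=\sZ-\wh\sZ$ be the limiting residual.

\begin{lemma}\label{lem:res}
For every reduced word, and for the empty word,
\[
\sR^*f_1\cdots f_m\sZ=\E[f_1G_{j_1}]\cdots\E[f_mG_{j_m}]\,M .
\]
\end{lemma}

\begin{proof}
Let $\sx=\sZ u+\eta\in\cE_j$, and let $f$ be a letter on side $j$. By \eqref{eq:R1} and $C_j-N_ja_jC_j=N_j$,
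\[
\sR^*f\sx=\E[fC_j]u-\E[fN_j(a_jC_ju+\xi_j^*\eta)]=\E[fN_j](u-\xi_j^*\eta).
\]
Taking $f=1$ gives $\sR^*\sx=M(u-\xi_j^*\eta)$, and in particular $\sR^*\sZ=M$. For centered $f$ we obtain $\sR^*f\sx=\E[fG_j]\sR^*\sx$. Since $f_2\cdots f_m\sZ$ has columns in $\cE_{j_1}$, the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $w_m$ be polynomials with $\tau(w_m^*w_m)\to0$ whose norms are bounded uniformly over $m$ and over all $*$-representations in which letters act with at most their supremum norm. Then $\sR^*w_m\sZ\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res}, $\sR^*w\sZ$ is block diagonal, and each block is given by the same formula for the model restricted to that block. So we may assume that there is only one block.

Suppose that $\nu\varrho>1$, or that $0<\nu\varrho<1$. In both cases $\cG_1\cG_2$ has spectral radius less than one: by Lemma~\ref{lem:fp} in the first, and because $\cG_1\cG_2=\nu\cF$ in the second. So the sum of $M$ and all alternating products $G_jG_{j'}\cdots M$, with entries viewed as tensors, converges in $\cH_0$. By Lemma~\ref{lem:res}, $\sR^*w\sZ$ is the entrywise inner product of this sum with $w$. The Cauchy--Schwarz inequality gives the claim.

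Suppose that $\varrho=0$. Then $p=1$, $G_1=0$ and $\sR^*w\sZ=\E[\sS\,\E_2w]$. The functions $\E_2w_m$ are uniformly bounded and tend to zero in $L^2$. Since $\sS$ is integrable, the claim follows.

Finally suppose that $\nu\varrho=1$, so that $\sR=\sZ$. Adjoin an independent uniform sign $\sigma$ to side 1, and replace $C$ by $C^\eps=(1+\eps\sigma)C$, with $0<\eps<1$. The construction of $\cH$ and $\sP_j$, Lemmas~\ref{lem:fp} and~\ref{lem:res}, and the first case above use only that $C$ is positive definite and square integrable with mean $I$. So they apply to $C^\eps$. This model still has one block, and $\varrho^\eps=\varrho+\eps^2(1+\varrho)>1/\nu$. By \eqref{eq:cfree}, the value of $\sZ^*w_m\sZ$ is unchanged. Splitting $\sZ=\sR^\eps+\wh\sZ^\eps$ in the new model gives
\[
\limsup_m\|\sZ^*w_m\sZ\|\le c\,\|I-M^\eps\|^{1/2},
\]
with $c$ independent of $\eps$. The map $(\eps,A)\mapsto\Theta^\eps(A)$ is continuous. So for small $\eps$ we have $\Theta^\eps(t_0I)\prec t_0I$, and hence $b_*^\eps\preceq t_0I$. Every limit point of $b_*^\eps$ as $\eps\to0$ is a fixed point of $\Theta$, and is therefore zero. Thus $M^\eps\to I$.
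\end{proof}

Let $H,H',x$ be as in Definition~\ref{def:spectral}. Along a further subsequence, $\sqrt n\,x\wto\sx$ with $H\sx=0$. Choose $c$ so large that $\|H\|^2\le c$ in all the representations of Lemma~\ref{lem:normal}, and put
\[
K_m=(I-H^\top H/c)^m .
\]
In the limit space, $K_m$ converges in the strong operator topology to the projection $\Pi$ onto $\ker H$. By nondegeneracy, its entries tend to zero in $L^2(\tau)$. For any polynomials $w,w'$, Lemma~\ref{lem:normal} applied to $w(K_m)_{il}w'$ gives $\sR^*w\Pi_{il}w'\sZ=0$. The columns of the $w'\sZ$ span a dense subspace, so $\sR^*w\Pi_{il}=0$. Since $\Pi\sx=\sx$, every component of $\sx$ satisfies $\sR^*w\sx_i=0$. As $X(B-\wh B_*)\to\sR$ strongly,
\[
d^{-1/2}(B-\wh B_*)^\top\wh\beta\to\sqrt\delta\,\sR^*(1+\sS)^{-1/2}H'\sx=0 .
\]
This proves \eqref{eq:orth}. Finally, $B^\top\wh\Pi B/d=\wh B_*^\top\wh\Pi\wh B_*/d+o(1)\preceq\Omega_*+o(1)$. \qed

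\section{Proof of Theorem~\ref{thm:blind}}\label{app:blind}

For a fixed candidate, replacing averages by expectations changes $\Upsilon_l$ and all the operators involved by $o(1)$. So a candidate that is retained infinitely often has limiting value $\Upsilon_l\le\eps^2<\eps$. By Lemma~\ref{lem:compact}(b), its spaces $\mathcal W$ have bounded dimension.

\paragraph{The value never overstates the performance.} Let $P\in\mathcal W$ with $\|P\|_n=1$. Then $P=\cL^lx+o(1)$ with $\|x\|_n\le1/\eps$. Along a subsequence $x\wto\sx$. Split $x$ into a strong approximation of $\sx$ and a remainder that tends weakly to zero; both have limiting norm at most $1/\eps$. By the two parts of Lemma~\ref{lem:compact}, $P$ is within $2\eps+o(1)$ of a sequence
\[
P'\to e_2\cL^l\sx=\sZ U+\xi\in\cE_2^k .
\]
This limit has norm at most one, since $P\wto\cL^l\sx$. By \eqref{eq:R1},
\[
P'^\top h(XX^\top)P'/n\to U^\top U,\qquad B^\top V(P')/d\to\delta UM .
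\]
Now use $\|M\|\le1$, $\|(I+sb)^{-1}\|\le1$ and Weyl's inequality to return from $P'$ to $P$:
\[
\Big|\delta\tr\sqrt{MP^\top h(XX^\top)PM/n}-\|B^\top V(P)/d\|_*\Big|
\le2p\delta\sqrt{\|h\|_\infty\eps}+2p\delta\eps+o(1)\le\kappa\sqrt\eps+o(1).
\]
The sequence $P$ was arbitrary, so this is uniform on the unit sphere of $\mathcal W$. By homogeneity, for large $n$ and all $P\in\mathcal W$, the value \eqref{eq:pen} is at most
\begin{equation}\label{eq:sound}
\|B\|_F^2/d-\loss(V(P))-\tfrac12\kappa\sqrt\eps\,\|P\|_n .
\end{equation}
In particular, the maximum over the first $m$ candidates is attained whenever one of them is retained.

\paragraph{Some candidate has nearly the optimal value.} If $\Omega_*=0$, the theorem follows from \eqref{eq:sound}, since $P=0$ has value zero. Otherwise, let $G_1^*,G_2^*$ and $\sP_2$ be the $k$-column objects of Theorem~\ref{thm:opt}, so that $(\sP_2\cdot G_2^*)\cdot G_1^*=\sP_2$. Choose uniformly bounded rational step functions $F_i\to G_1^*$ almost everywhere, and rational matrices $b_i\to b_+$. The associated operators $\cL_i$ converge on $\cH^k$ in the strong operator topology, and the second moments in \eqref{eq:Ups} converge.

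Fix a rational $\eps\in(0,1)$. By stability we can choose $l$, and then $i$, such that
\[
\Upsilon_l\le\eps^2/2,\qquad\|\cL_i^l\sP_2-\sP_2\|\le\eps,\qquad\|b_i-b_+\|\le\eps .
\]
This candidate is retained for all large $n$. Take $P\to\sP_2$. By the definition of $\mathcal W$, the vector $\cL_i^lP$ lies within $\eps\|P\|_n+o(1)$ of $\mathcal W$. Hence $P$ lies within $O(\eps)+o(1)$ of $\mathcal W$. With $b=b_+$, the score of $P$ tends to $2\tr\Omega_*-\tr\Omega_*$. So the projection of $P$ onto $\mathcal W$ has value at least $\tr\Omega_*-O(\sqrt\eps)-o(1)$, where for small $\eps$ the constant depends only on the model.

Once $m$ is large enough to include this candidate, \eqref{eq:sound} gives
\[
\limsup_n\loss(\wh V^{(m)})\le p-\tr\Omega_*+O(\sqrt\eps).
\]
Letting $\eps\to0$ completes the proof. \qed

\end{document}
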